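# Global Gromov-Wasserstein Matching: Squared Norms Are the Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

Gromov-Wasserstein (GW) solvers now handle large point clouds and many distortion penalties, but they return local minima. We determine when the *global* minimum can be approximated in relative error, for the costs $\|x-x'\|^p$ in any fixed dimension $d\ge3$. The threshold is the squared norm. For $p\ge2$, we give a deterministic polynomial-time approximation scheme with no assumption on the points or weights. It is fully polynomial for $p=2$. For every $p<2$, including Mémoli's original distance $p=1$, approximation within any constant factor is NP-hard, already in $\mathbb R^3$. The proof encodes the decoding of linear codes in coaxial helices. For clouds that are not close to being flat, the threshold drops to exactly $p=1$.

## 1. Introduction

**Matching Point Clouds.** Two scans of an object rarely come in the same coordinates. The GW problem (Mémoli, 2011) avoids choosing any: it looks for the coupling that best preserves a pairwise cost, usually a power of the Euclidean distance. This invariance has a price, since the objective is not convex.

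**Local Solvers.** Practical algorithms solve a sequence of optimal transport (OT) problems (Peyré et al., 2016). For squared norms, this strategy is supported by a low-dimensional dual formulation (Zhang et al., 2024; Rioux et al., 2024). Houry et al. (2026) extended it to all costs that are conditionally of negative type (CNT), which include $\|x-x'\|^p$ for $0<p\le2$. They show that small exponents preserve local structure better, and they use a few landmarks to select a basin of attraction. Their guarantees are local, and they close by pointing to provably approximate global optimizers as a future goal.

**Global Solvers.** For squared norms in low dimension, Ryner et al. (2023) proposed a cutting plane method. Soubrier et al. (2026) obtained *additive* error $\delta$ in time polynomial in the number of points and in $1/\delta$. An additive guarantee says little when the shapes are nearly isometric, which is the usual case in registration. On the negative side, Breitung et al. (2026) and Soh (2026) proved that computing GW exactly is NP-hard. Their reductions use metrics built from graphs and do not apply in a fixed dimension. To our knowledge, neither a relative-error algorithm nor an inapproximability result has been published for GW in fixed dimension.

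**Contributions.** We classify all power costs in every fixed dimension $d\ge3$. The negative entries below assume $\mathrm P\ne\mathrm{NP}$.

| Exponent | Arbitrary clouds | Thick clouds |
|---|---|---|
| $0<p<1$ | no constant factor | no constant factor |
| $1\le p<2$ | no constant factor | factor $1+\delta$ |
| $p\ge2$ | factor $1+\delta$ | factor $1+\delta$ |

Our main contribution is the lower bound in $\mathbb R^3$. Together with the algorithms, it shows that the squared norm is the only CNT power cost that can be approximated on all inputs. We also prove that, in every tractable CNT case, a bounded number of well-chosen landmarks and one OT step give a nearly optimal coupling.

## 2. Background and Notations

**Gromov-Wasserstein.** Let $\alpha$ and $\beta$ be probability measures supported on finite sets $X,Y\subset\mathbb Q^d$ of sizes $N$ and $M$, with rational weights. We write $\mathrm B$ for the bit size of the input and $\Pi$ for the set of couplings. The dimension $d$ and the rational exponent $p>0$ are fixed. For $z=(x,y)$ and $z'=(x',y')$ in $Z=X\times Y$, set

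$$\Delta(z,z')=\big(\|x-x'\|^p-\|y-y'\|^p\big)^2,\qquad g_\pi(z)=\int\Delta(z,z')\,d\pi(z').$$

The GW problem is

$$\mathrm{GW}(\alpha,\beta)=\min_{\pi\in\Pi}\mathcal L(\pi),\qquad \mathcal L(\pi)=\int g_\pi\,d\pi .$$

**Approximation Schemes.** A *polynomial-time approximation scheme* (PTAS) returns a coupling with $\mathcal L(\pi)\le(1+\delta)\,\mathrm{GW}(\alpha,\beta)$, in time polynomial in $\mathrm B$ for each fixed $\delta>0$. It is *fully polynomial* (FPTAS) if the time is also polynomial in $1/\delta$.

**CNT Costs.** We use the following known fact (Maron & Lipman, 2018; Houry et al., 2026).

**Lemma 2.1.** *If $p\le2$, then $\mathcal L(\pi)+\mathcal L(\pi')\le2\int g_\pi\,d\pi'$ for all $\pi,\pi'\in\Pi$. Equivalently, $\mathcal L$ is concave on $\Pi$.*

**Decoding.** Let $H\in\mathbb F_2^{m\times n}$, and let $s\ne0$ be in the range of $H$. We write $\mathrm{OPT}$ for the least Hamming weight of a solution of $Hu=s$. This is the nearest codeword problem in syndrome form.

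**Theorem 2.2** (Arora et al., 1997). *Approximating $\mathrm{OPT}$ within any constant factor is NP-hard. For any $\eta>0$, it cannot be approximated within $2^{(\log n)^{1-\eta}}$ in polynomial time unless NP has quasi-polynomial-time algorithms.*

## 3. The Approximability Threshold

**Main Result.** All proofs are in Appendix B.

**Theorem 3.1.** *Fix $d\ge3$ and a rational $p>0$.*

*(a) If $p\ge2$, GW has a deterministic PTAS. If $p$ is an even integer, it has an FPTAS.*

*(b) If $p<2$, approximating GW within any constant factor is NP-hard, even for uniform measures on $N$ points of $\mathbb R^3$. For any $\eta>0$, the factor $2^{(\log N)^{1-\eta}}$ is impossible in polynomial time unless NP has quasi-polynomial-time algorithms.*

Part (a) also holds for $d\le2$. Part (b) follows from Theorem 2.2 and a reduction that loses only a constant factor.

**Theorem 3.2.** *Let $0<p<2$. There are constants $c,C>0$ and a polynomial-time algorithm that maps $(H,s)$ to two uniform measures $\alpha,\beta$ on $N$ points of $\mathbb Q^3$ and a number $\theta>0$ such that*

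$$c\,\theta\cdot\mathrm{OPT}\ \le\ \mathrm{GW}(\alpha,\beta)\ \le\ C\,\theta\cdot\mathrm{OPT}.$$

Any stronger lower bound for decoding therefore transfers to GW. In particular, hardness within a factor $n^{a}$ gives hardness within $N^{a'}$ for some $a'>0$.

**Wires and Coils.** The construction resembles an electrical circuit. A densely sampled curve is a wire. A matching can slide all its points by $f$ positions at little cost, and we call the integer $f$ its *flux*. Since the matching is a bijection, flux is conserved at junctions. This alone would only give a network flow problem.

We therefore wind a part of each wire into a helix. Sliding rotates the helix by an angle proportional to $f$. Two nearby coaxial helices keep their mutual distances only if they carry the same flux, so they act as a transformer. Conservation laws and transformers together express any integer linear system.

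The exponent enters when we separate unrelated transformers. Place two helices at distance $\Lambda$ along a common axis, and rotate one of them. Their squared distances change by amounts that do not depend on $\Lambda$, so the costs change at order $\Lambda^{p-2}$. This vanishes as $\Lambda\to\infty$ exactly when $p<2$.

**Thick Shapes.** The hard instances are long and thin. We call a measure *$\kappa$-thick* if its variance in every direction of its affine hull is at least $(\mathrm{diam}/\kappa)^2$.

**Theorem 3.3.** *Fix $d\ge3$, $\kappa\ge7$ and a rational $p<2$. On pairs of $\kappa$-thick measures, GW has a deterministic PTAS if $p\ge1$. It is NP-hard to approximate within any constant factor if $p<1$.*

**Remark 3.4.** The hard instances can be rescaled to diameter at most one. Theorem 3.1(b) thus extends to any cost $\psi(\|x-x'\|)$ such that $\psi'(t)$ is comparable to $t^{p-1}$ on $(0,1]$ for some rational $p\in(0,2)$. An example is the exponential kernel cost $1-e^{-\|x-x'\|}$. The theorem also extends to entropic GW at polynomially small temperatures, since the entropic term is at most $\log N$.

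## 4. Guarantees for Landmark Solvers

### 4.1 Surrogate Costs

We call $h:Z\to\mathbb R$ an *$\eta$-surrogate* of a coupling $\pi$ if

$$|h-g_\pi|\le\eta\,\big(g_\pi+\mathcal L(\pi)\big)\quad\text{on }Z.$$

A surrogate is enough to recover a coupling that is almost as good as $\pi$.

**Lemma 4.1.** *Let $h$ be an $\eta$-surrogate of $\pi$, with $\eta\le1/5$. Then $\mathcal L(\pi')\le(1+10\eta)\mathcal L(\pi)$ in each of the following cases.*

*(a) The pair $(\pi',\tau)\in\Pi\times\mathbb R$ solves the linear program*

$$\min\ \tau+\frac1{1-\eta}\int h\,d\pi'\quad\text{subject to}\quad g_{\pi'}\le\tau+\frac h{1-\eta}\ \text{ on }Z.\tag{1}$$

*(b) We have $p\le2$, and $\pi'$ is an OT plan for the cost $h$.*

### 4.2 Short Lists of Surrogates

We say that $\pi$ has *total sensitivity at most $S$* if there is a function $\omega\ge1$ on $\operatorname{supp}\pi$ such that $\int\omega\,d\pi\le S$ and

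$$\Delta(z,z')\le\omega(z')\big(g_\pi(z)+\mathcal L(\pi)\big)\quad\text{for all }z\in Z,\ z'\in\operatorname{supp}\pi.\tag{2}$$

We write $\pi_{\min}$ for the smallest non-zero entry of $\pi$.

**Proposition 4.2.** *If $\pi$ has total sensitivity at most $S$, it has an $\eta$-surrogate of the form*

$$h=\sum_{i=1}^kw_i\,\Delta(\cdot,z_i),\qquad z_i\in Z,\quad w_i\in[\pi_{\min}/k,\,S],\tag{3}$$

*where $k=O_{p,d}(S^2/\eta^2)$.*

**Proposition 4.3.** *Every coupling has total sensitivity at most*

*(a) a constant $S(p,d)$, if $p\ge2$;*

*(b) $600\,\kappa^{24}$, if $1\le p\le2$ and both measures are $\kappa$-thick.*

For even exponents, a shorter list is available. In this case we can write

$$\|x-x'\|^p-\|y-y'\|^p=\phi(z)^\top A\,\phi(z'),$$

with a fixed matrix $A$ and a vector $\phi(z)\in\mathbb Q^r$ of polynomials whose first coordinate is $1$. For $p=2$, we take $\phi(z)=(1,x,y,\|x\|^2-\|y\|^2)$, so $r=2d+2$.

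**Proposition 4.4.** *Let $p$ be even and $0<\rho\le1/2$. One can enumerate $\big(NM\log(1/\rho)\big)^r(r/\eta)^{O(r^2)}$ functions that include an $\eta$-surrogate of every coupling with $\pi_{\min}\ge\rho$.*

## 5. Implementation

**Global Solver.** Let $\eta$ be a small constant multiple of $\delta$, and let $D$ be a common denominator of the weights. Set $\rho=\eta/(NMD)$.

1. List candidate costs $h$. If $p$ is even, use Proposition 4.4. Otherwise, list all sums (3) whose weights lie on a geometric grid of ratio $1+\eta$ covering $[\rho/k,S]$.
2. For each $h$, solve the OT problem if $p\le2$, or the program (1) if $p>2$.
3. Return the coupling with the smallest loss.

The cost (3) has a simple meaning. Each point is described by its weighted costs to $k$ landmarks, and $h$ is the squared Euclidean distance between these descriptions.

**Complexity.** For $p=2$, the algorithm solves $(NM\mathrm B)^{2d+2}(d/\delta)^{O(d^2)}$ OT problems. For exponents that are not even, it runs in time $(\mathrm B/\delta)^{O(S^2/\delta^2)}$. These bounds establish tractability, and we make no claim of practical speed.

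## 6. Conclusion

Going below the squared norm makes GW more sensitive to local structure. In three dimensions, the same property makes global optimization intractable. For exponents $p\ge1$, the difficulty is confined to nearly flat shapes.

Two cases remain outside our results. Our coils need three dimensions, so we do not classify arbitrary planar clouds for $p<2$. We also do not decide whether the schemes for exponents that are not even can be made fully polynomial.

## A. Additional Background

**Related Distortion Problems.** Papadimitriou & Safra (2005) proved that the least multiplicative distortion between point sets in $\mathbb R^3$ is hard to approximate below a factor of three. Majhi (2026) gave a constant-factor approximation of the planar Gromov-Hausdorff distance. Both works concern the worst pair of points. In GW all pairs contribute, so a reduction must control every long-range interaction. Breitung et al. (2026) exclude a PTAS for a bijective version of GW on graphs.

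**Origin of the Techniques.** Chains of points are a standard device in geometric reductions. We have not seen them coupled through helices before.

Our algorithms combine known ideas.

- Guessing a sample of the optimal assignment and then solving a linear program is due to Arora et al. (2002), who obtained additive guarantees.
- Proposition 4.2 is sensitivity sampling (Langberg & Schulman, 2010; Feldman & Langberg, 2011).
- Proposition 4.3(a) uses well-conditioned bases, as in Dasgupta et al. (2009).
- Proposition 4.3(b) is related to stability bounds for trilateration (Arias-Castro et al., 2020).
- Guessing a moment matrix through leverage scores, as in Proposition 4.4, is close in spirit to Brown et al. (2024).

**Two Facts on VC Dimension.** We use the following results.

(F1) The fibers of a fixed semi-algebraic set form a family of finite VC dimension (Goldberg & Jerrum, 1995).

(F2) Consider a class of $[0,1]$-valued functions whose subgraphs have VC dimension at most $V$. For any probability measure and $\xi>0$, there are $O(V/\xi^2)$ points of its support whose empirical means approximate all the integrals within $\xi$ (Li et al., 2001).

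## B. Proofs

### B.1 Proofs of Section 2

*Proof of Lemma 2.1.* By Schoenberg (1938), $\|x-x'\|^p=\|\varphi(x)-\varphi(x')\|^2$ for some map $\varphi$ into a Hilbert space. The signed measure $\chi=\pi-\pi'$ has zero marginals. Expand $\Delta$ and integrate it against $\chi\otimes\chi$. Every term that is independent of one of $x,y,x',y'$ vanishes. What remains is

$$\iint\Delta\,d\chi\,d\chi=-8\,\Big\|\int\varphi(x)\otimes\varphi(y)\,d\chi\Big\|^2\le0.\qquad\square$$

### B.2 Proofs of Section 3

We first prove Theorem 3.2. Throughout, $c$ and $C$ denote positive constants that depend only on $p$.

#### Construction

**An integer system.** Delete the zero columns of $H$. Add one slack variable $u_{n+j}$ for each row, and consider over $\mathbb Z$ the equations

$$\sum_{v\le n:\,H_{jv}=1}u_v+u_{n+j}+u_{n+j}=s_j,\qquad j=1,\dots,m.\tag{4}$$

We call each term on a left-hand side a *lane*. Number the lanes $e=1,\dots,\nu$ so that those of each equation are consecutive. Let $v(e)$ be the variable of lane $e$, and let $\nu_v$ be the number of lanes of $v$. Then $\nu\ge n+2m$. By repeating equations, we may assume that $\nu$ exceeds any given constant.

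Reducing modulo two shows that every solution of (4) has at least $\mathrm{OPT}$ non-zero entries among $u_1,\dots,u_n$. Conversely, an optimal binary solution extends to a solution of (4) with $|u_v|\le\nu$ for all $v$.

**Parameters.** Set

$$\Lambda=\nu^{K_0},\quad U=\Lambda^{K_1},\quad T=U^{K_2},\quad J=12U^2T^2,\quad W=UT^4,\quad L=(n+m+1)\Lambda.$$

Here $K_0$ and $K_2$ are the smallest positive integers such that

$$\Lambda^{4-2p}\ge\nu^5,\qquad T^{\min(1,4p)}\ge U^3.\tag{5}$$

The integer $K_1$ is a large constant, chosen last. We write $a\lesssim b$ when $a\le\Lambda^Cb$, with $C$ independent of $K_1$. A factor $1/\sqrt U$ thus absorbs the factor hidden in any such inequality.

**Points.** We write the points of $\mathbb R^3$ as $(t,re^{i\vartheta})$, and call $r$ the radius. Let $r_e=1+e/\nu$, and let $\rho_j$ be the value of $r_e$ for the first lane of equation $j$. The multisets $X$ and $Y$ consist of the following points.

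- *Coils*, in both sets. Lane $e$ contains the helix
$$\gamma_e(k)=\Big(v(e)\Lambda+\frac k{TJ},\ r_e\,e^{2\pi ik/J}\Big),\qquad 0\le k\le TJ.$$
It has $T$ turns of $J$ points.

- *Wires*, in both sets. Lane $e$ also contains one point of angle $\vartheta=0$ for each $t\in(0,L)\cap\frac1J\mathbb Z$ outside $[v(e)\Lambda,v(e)\Lambda+1]$. The radius is $r_e$ for $1\le t\le L-1$. On the two end intervals it varies linearly, reaching $\rho_j$ at $t=0$ and $t=L$, where $j$ is the equation of $e$.

- *Sources and sinks.* If $s_j=1$, we add $(0,\rho_j)$ to $X$ only and $(L,\rho_j)$ to $Y$ only.

- *Markers*, in both sets. For each $v\le n$, we add $\mu_v=\lceil TJ/(n\nu_v)\rceil$ copies of $(v\Lambda,3)$.

- *Anchors*, in both sets. We add $4W$ copies of $A_-=(-1,0)$ and $2W$ copies of $A_+=(L+1,0)$.

We order the points of each lane by $t$. Consecutive points are at distance at most $C/J$. The points that are not anchors are called *light*. Their number is $\lesssim TJ$, hence at most $W$.

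Both multisets have the same size $N$, which is polynomial in $\nu$. Let $\alpha$ and $\beta$ be the uniform measures. By Lemma 2.1 and Birkhoff's theorem, $N^2\,\mathrm{GW}(\alpha,\beta)$ is the minimum over bijections $\sigma:X\to Y$ of

$$E(\sigma)=\sum_{x,x'\in X}\big(\|x-x'\|^p-\|\sigma x-\sigma x'\|^p\big)^2.$$

#### Upper bound

**Lemma B.1.** *Some bijection satisfies $E(\sigma)\le C\,T^2\,\mathrm{OPT}/n$.*

*Proof.* Let $u$ be the solution of (4) obtained from an optimal binary solution. Fix the anchors and markers. Shift each lane $e$ by $u_{v(e)}$ positions wherever the shifted position exists.

At the left end of equation $j$, a lane with a positive shift leaves points of $Y$ unmatched. A lane with a negative shift leaves points of $X$ unmatched, and so does the source. By (4) the two counts agree, and we match these points arbitrarily. We do the same at the right end. Every point moves by at most $C\nu/J$.

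Call a coil point *regular* if its image lies in the same coil. Call the other lane points and the sources *ordinary*. There are $\lesssim J$ ordinary points. We split $E$ into four parts.

*(i) Pairs containing an anchor.* The distance from a light point to an anchor lies in $[1,2L]$ and depends only on $(t,r)$. A regular point keeps its radius, and its coordinate $t$ changes by at most $\nu/(TJ)$. These pairs contribute

$$\lesssim W\Big(\frac{TJ}{(TJ)^2}+\frac J{J^2}\Big)\lesssim\frac{T^2}U.$$

*(ii) Pairs of light points containing an ordinary point.* Let $\varrho>0$ be the distance between the two points. For $p\ge1$, the function $a\mapsto a^p$ is Lipschitz on bounded sets. For $p<1$, we have $|a^p-b^p|\le|a-b|\,a^{p-1}$. In both cases the pair contributes $\lesssim J^{-2}(1+\varrho^{2p-2})$.

Distinct lane points and sources are at distance $\gtrsim1/J$ from each other, and at distance at least $1$ from the markers. A ball of radius $\varrho\le1$ meets at most $2T\varrho+2$ turns of each coil. It contains $\lesssim1+J\varrho$ points of each turn and of each wire.

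We sum over the ordinary points and over dyadic scales $1/J\lesssim\varrho\le1$. The total is

$$\lesssim J\cdot J^{-2}\Big(TJ+\sum_\varrho(1+T\varrho)\,J\varrho\cdot\varrho^{2p-2}\Big)\lesssim T+\log J+J^{1-2p}.$$

If $p\ge1/2$, the last term is at most $1$. Otherwise it is $\lesssim U^2T^{2-4p}$. By (5), the total is $\lesssim T^2/U$.

*(iii) Regular points or markers of different variables.* Their distance is at least $\Lambda-1$, before and after the matching. The axial part of the squared distance changes by at most $CL\nu/(TJ)\le C\nu/J$. The transverse part changes by at most $C\nu/J$. Since $p<2$, the cost changes by at most $C\Lambda^{p-2}\nu/J$.

There are at most $C\nu TJ$ such points. By (5), they contribute at most

$$C\nu^4T^2\Lambda^{2p-4}\le CT^2/\nu.$$

*(iv) Regular points or markers of the same variable $v$.* All the regular points undergo the same screw motion, so their mutual distances are preserved. If $u_v=0$, their distances to the markers are preserved as well. If $v\le n$ and $u_v=1$, these distances lie in $[1,6]$ and change by at most $C/J$. Such a variable contributes at most $C\mu_v\nu_v\,TJ/J^2\le CT^2/n$.

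Summing the four parts gives

$$E(\sigma)\le CT^2\,\mathrm{OPT}/n+CT^2/\nu+\Lambda^CT^2/U.$$

The claim follows for large $K_1$, since $\mathrm{OPT}\ge1$. $\square$

#### Lower bound

Fix a bijection with $E(\sigma)\le c_0T^2$, where the constant $c_0\le1$ is chosen in Lemma B.4.

**Lemma B.2** (Pinning). *The map $\sigma$ fixes the positions of the anchors. It changes the coordinates $t$ and $r$ of each light point by at most $1/(100T)$.*

*Proof.* The set $Y$ has at most $3W$ points other than the copies of $A_-$. At least $W$ copies of $A_-$ are therefore sent to copies of $A_-$. Hence every $x\in X$ satisfies

$$\big|\|x-A_-\|^p-\|\sigma x-A_-\|^p\big|\le\sqrt{E(\sigma)/W}\le\frac1{\sqrt U\,T}.$$

The distance to $A_-$ equals $0$ at $A_-$ and $L+2$ at $A_+$. It lies in $[1,L+3/2]$ on light points. So $\sigma$ preserves these three classes, and the same estimate holds with $A_+$ in place of $A_-$.

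For a light point, both squared distances thus change by $\lesssim1/(\sqrt U\,T)$. The coordinate $t$ is an affine function of their difference. Moreover $r^2=\|x-A_-\|^2-(t+1)^2$ and $r\ge1$. The claim follows for large $K_1$. $\square$

It follows that $\sigma$ fixes the positions of the markers. The radii of different equations differ by at least $1/\nu$, so $\sigma$ matches the points of each equation among themselves. For the same reason, a lane point with $2\le t\le L-2$ has its image and its preimage in its own lane.

For $\tau\in[3,L-3]$, define the *flux* $f_e$ as the number of points of lane $e$ sent from $\{t<\tau\}$ to $\{t\ge\tau\}$, minus the number sent the other way. It does not depend on $\tau$, because $X$ and $Y$ contain the same points of the lane between two cuts. To the left of a cut, equation $j$ has $s_j$ more points in $X$ than in $Y$. Therefore

$$\sum_{e\text{ in equation }j}f_e=s_j.\tag{6}$$

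For integers $k$ and $l$, write $k\sim l$ if

$$(k-l)\bmod J\in[J/12,\,5J/12]\cup[7J/12,\,11J/12].$$

This relation is symmetric and holds for at least two thirds of the residues.

**Lemma B.3** (Twisting). *Let $r,r'\in[1,3]$ with $r+r'\le5$, and define*

$$F(q)=\Big(\frac q{TJ}\Big)^2+r^2+r'^2-2rr'\cos\frac{2\pi q}J.$$

*If $k\sim l$, $|a|\le J/50$, and $|k-l|,|k-l+a|\le TJ$, then*

$$\big|F(k-l+a)^{p/2}-F(k-l)^{p/2}\big|\ge c\,|a|/J.$$

*Proof.* Between $k-l$ and $k-l+a$, we have $|\sin(2\pi q/J)|\ge\sin\big(2\pi(\tfrac1{12}-\tfrac1{50})\big)>0.38$. On this interval, $|F'|\ge(4\pi\cdot0.38-2/T)/J\ge4/J$ and $F\le26$. Finally, the derivative of $y\mapsto y^{p/2}$ is bounded below on $(0,26]$. $\square$

If two lanes $e,e'$ have the same variable, then $\|\gamma_e(k)-\gamma_{e'}(l)\|^2=F(k-l)$ with radii $r_e$ and $r_{e'}$. The squared distance from $\gamma_e(k)$ to a marker of this variable is $F(k)$, with $r'=3$.

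Let $I=\{J,\dots,(T-1)J-1\}$. By Lemma B.2, for $k\in I$ we have $\sigma\gamma_e(k)=\gamma_e(k+a^e_k)$ with $|a^e_k|\le J/100$.

**Lemma B.4** (Transformer). *If $c_0$ is small enough, any two lanes $e,e'$ of the same variable satisfy*

$$f_e=f_{e'},\qquad\sum_{k\in I}|a^e_k-f_e|\le|I|/10.$$

*Proof.* We allow $e=e'$. Write $a_k=a^e_k$ and $b_l=a^{e'}_l$. With all indices in $I$, set

$$\Xi_k=\sum_{l\sim k}|a_k-b_l|,\qquad\Xi=\sum_k\Xi_k.$$

The shifts are integers, so $|a_k-b_l|\le(a_k-b_l)^2$. Lemma B.3 then gives $E(\sigma)\ge c\,\Xi/J^2$. Since $|I|\ge TJ/2$, we can choose $c_0$ so that $\Xi\le|I|^2/200$.

*Most shifts agree.* Choose $k_0$ with $\Xi_{k_0}\le\Xi/|I|$, and let $a^*=a_{k_0}$. Every $k$ shares at least $|I|/3$ neighbors with $k_0$. The triangle inequality gives $\frac{|I|}3|a_k-a^*|\le\Xi_k+\Xi_{k_0}$, so

$$\sum_k|a_k-a^*|\le6\,\Xi/|I|.$$

Similarly,

$$\frac{2|I|}3\,|b_l-a^*|\le\sum_{k\sim l}|b_l-a_k|+\sum_k|a_k-a^*|.$$

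Summing over $l$ gives $\sum_l|b_l-a^*|\le11\,\Xi/|I|$. Both sums are thus at most $|I|/10$.

*The common shift is the flux.* For each integer $q$ with $2J\le q\le(T-2)J$, we claim that

$$\#\{k<q:\ k+a_k\ge q+a^*\}-\#\{k\ge q:\ k+a_k<q+a^*\}=f_e-a^*.$$

By Lemma B.2, only points with indices in $I$ can cross these thresholds. With $0$ in place of $a^*$, the identity is the definition of the flux. Raising the threshold on the image by one lowers the left-hand side by one, because each point has exactly one preimage. This proves the claim.

An index $k$ is counted for at most $|a_k-a^*|$ values of $q$, and there are at least $|I|/2$ values of $q$. Hence

$$|f_e-a^*|\cdot|I|/2\le|I|/10.$$

Since $f_e$ and $a^*$ are integers, they are equal. The same argument applied to the shifts $b_l$ gives $f_{e'}=a^*$. $\square$

*Proof of Theorem 3.2.* We show that every bijection satisfies $E(\sigma)\ge c\,T^2\,\mathrm{OPT}/n$. If $E(\sigma)>c_0T^2$, this holds because $\mathrm{OPT}\le n$.

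Otherwise, Lemma B.4 and (6) show that the fluxes define an integer solution of (4). At least $\mathrm{OPT}$ variables $v\le n$ then have non-zero flux. Consider one of them, and one of its lanes $e$.

By Lemma B.4, $a^e_k=f_e\ne0$ for at least nine tenths of the indices $k\in I$. At least two thirds of these indices $k\in I$ satisfy $k\sim0$, so at least $|I|/2$ have both properties. By Lemma B.3, each of the corresponding points contributes at least $c/J^2$ with each marker of $v$. The variable therefore contributes at least

$$c\,\mu_v\nu_v\,|I|/J^2\ge c'\,T^2/n.$$

Different variables involve disjoint pairs, which proves the lower bound. With Lemma B.1, we obtain the theorem for $\theta=T^2/(nN^2)$.

It remains to make the coordinates rational. The diameter is polynomial in $N$, and the cost is Hölder continuous. Perturbing the coordinates by $N^{-K}$, for a large constant $K$, changes GW by a negligible fraction of $\theta$. We can thus take all the points rational and distinct. $\square$

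*Proof of Theorem 3.1(b).* Combine Theorems 2.2 and 3.2. The number $N$ is polynomial in the size of the code, which only affects the value of $\eta$ in the second statement. $\square$

*Proof of Theorem 3.3 for $p<1$.* Rescale the instance of Theorem 3.2 into the unit ball. Its value $G$ is at least $N^{-C}$. Let $\alpha_\varrho$ and $\beta_\varrho$ be its images under scaling by a small $\varrho>0$. Let $\mu_0$ be uniform on the six points $\pm e_1,\pm e_2,\pm e_3$, and set

$$\alpha'=\tfrac34\alpha_\varrho+\tfrac14\mu_0,\qquad\beta'=\tfrac34\beta_\varrho+\tfrac14\mu_0.$$

These measures have diameter $2$ and covariance at least $\mathrm{Id}/12$, so they are $7$-thick. Matching $\mu_0$ with itself gives

$$\mathrm{GW}(\alpha',\beta')\le\tfrac9{16}\varrho^{2p}G+C\varrho^2.$$

Conversely, suppose that a coupling sends mass $\tau\le1/4$ from the small copy of $\alpha$ to the six points. Its restriction $\pi_0$ to the two small copies has mass $3/4-\tau\ge1/2$. Adding mass $\tau$ turns $\pi_0$ into $3/4$ times a coupling of $\alpha_\varrho$ and $\beta_\varrho$. Pairs within $\pi_0$ therefore contribute at least $\frac9{16}\varrho^{2p}G-2\tau(2\varrho)^{2p}$.

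For small $\varrho$, we have $\Delta\ge1/4$ between $\pi_0$ and the displaced mass. These pairs contribute at least $\tau/4$, which exceeds $2\tau(2\varrho)^{2p}$. Hence $\mathrm{GW}(\alpha',\beta')\ge\frac9{16}\varrho^{2p}G$.

Since $p<1$, we can take $\varrho$ polynomially small with $\varrho^{2-2p}\le G$. Then $\mathrm{GW}(\alpha',\beta')$ is within a constant factor of $\varrho^{2p}G$. $\square$

### B.3 Proofs of Sections 4 and 5

We write $g=g_\pi$ and $\ell=\mathcal L(\pi)$. For $v=(\xi,\zeta)\in\mathbb R^d\times\mathbb R^d$, let $Q(v)=\|\xi\|^2-\|\zeta\|^2$.

The ratio of $|a^p-b^p|$ to $|a^2-b^2|$ extends to a positive continuous function on the arc $a^2+b^2=1$, $a,b\ge0$. By homogeneity, for $z\ne z'$,

$$\Delta(z,z')\asymp Q(z-z')^2\,\|z-z'\|^{2p-4},\tag{7}$$

with constants that depend only on $p$.

*Proof of Lemma 4.1.* The surrogate property gives

$$(1-\eta)g\le h+\eta\ell,\qquad\int h\,d\pi\le(1+2\eta)\ell.$$

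(a) Integrating the constraint of (1) against $\pi'$ shows that $\mathcal L(\pi')$ is at most the objective. The pair $(\pi,\eta\ell/(1-\eta))$ is feasible, and its objective is at most $\frac{1+3\eta}{1-\eta}\ell$.

(b) By optimality of $\pi'$,

$$(1-\eta)\int g\,d\pi'\le\int h\,d\pi'+\eta\ell\le\int h\,d\pi+\eta\ell\le(1+3\eta)\ell.$$

Lemma 2.1 yields $\mathcal L(\pi')\le2\int g\,d\pi'-\ell\le\frac{1+7\eta}{1-\eta}\ell$.

Both bounds are at most $(1+10\eta)\ell$. $\square$

*Proof of Proposition 4.2.* We always have $\pi(z')\Delta(z,z')\le g(z)$, so we may assume that $\omega\le1/\pi_{\min}$. Let $S'=\int\omega\,d\pi\in[1,S]$.

If $g(z)+\ell=0$, then $\Delta(z,\cdot)$ vanishes on $\operatorname{supp}\pi$ and there is nothing to prove at $z$. For the other points, define

$$f_z(z')=\frac{\Delta(z,z')}{\omega(z')(g(z)+\ell)}\in[0,1].$$

Consider the sets $\{(z',t):\Delta(z,z')>\theta t\}$, indexed by $(z,\theta)$. They form a semi-algebraic family because $p$ is rational. The subgraphs of the $f_z$ are preimages of such sets under the fixed map $(z',t)\mapsto(z',t\,\omega(z'))$. By (F1), their VC dimension is bounded in terms of $p$ and $d$.

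Apply (F2) to the probability measure $\omega\pi/S'$, with accuracy $\eta/S$. We obtain $k=O(S^2/\eta^2)$ points such that, for all $z$,

$$\Big|\frac1k\sum_if_z(z_i)-\frac{g(z)}{S'(g(z)+\ell)}\Big|\le\frac\eta S.$$

Multiply by $S'(g(z)+\ell)$ and take $w_i=S'/(k\,\omega(z_i))$. $\square$

*Proof of Proposition 4.3(a).* Write $p-2=a/b$ with integers $a\ge0$ and $b\ge1$. By (7), $\Delta(z,z')\asymp|P(z-z')|^{1/b}$ for the polynomial $P(v)=Q(v)^{2b}\|v\|^{2a}$.

Let $\mathcal V$ be the space of restrictions to $\operatorname{supp}\pi$ of the polynomials of degree at most $4b+2a$. Its dimension $k$ is bounded in terms of $p$ and $d$. The set $\{f\in\mathcal V:\int|f|^{1/b}d\pi\le1\}$ is a compact neighborhood of $0$. Choose $f_1,\dots,f_k$ in this set so as to maximize the absolute value of their determinant.

By Cramer's rule, every element of the set is a combination of the $f_i$ with coefficients in $[-1,1]$. By subadditivity and homogeneity, every $f\in\mathcal V$ thus satisfies

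$$|f(z')|^{1/b}\le\Big(\sum_i|f_i(z')|^{1/b}\Big)\int|f|^{1/b}\,d\pi.$$

Apply this to $f=P(z-\cdot)$. We obtain (2) with $\omega=1+C\sum_i|f_i|^{1/b}$, whose integral is at most $1+Ck$. $\square$

*Proof of Proposition 4.3(b).* If both measures are Dirac masses, the claim is trivial. Otherwise, center both measures and express each one in orthonormal coordinates of its own span. By scaling and symmetry, assume that $\operatorname{diam}X=1\ge\operatorname{diam}Y$. Then $\Delta\le1$, and thickness gives

$$\iint\|x-x'\|^p\,d\alpha\,d\alpha\ge\iint\|x-x'\|^2\,d\alpha\,d\alpha\ge2\kappa^{-2}.$$

If $\operatorname{diam}Y\le\kappa^{-2}$, Jensen's inequality gives $\ell\ge\kappa^{-4}$, and we can take $\omega=\kappa^4$. We may thus assume that the covariances $\Sigma_\alpha$ and $\Sigma_\beta$ are at least $\lambda\,\mathrm{Id}$, with $\lambda=\kappa^{-6}$.

Define

$$e(z)=\sqrt{g(z)+\ell},\qquad\Gamma=\int xy^\top d\pi,\qquad R=\operatorname{diag}(\mathrm{Id},-\mathrm{Id}),$$

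and the linear map

$$u(z)=\Big(\int z'z'^\top d\pi(z')\Big)Rz=\big(\Sigma_\alpha x-\Gamma y,\ \Gamma^\top x-\Sigma_\beta y\big).$$

Since $\pi$ is centered, expanding $Q$ gives

$$-2u(z)=\iint\big[Q(z-z')-Q(z''-z')\big]\,z'\,d\pi(z')\,d\pi(z'').$$

All distances are at most $1$ and $1\le p\le2$, so $Q(z-z')^2\le4\Delta(z,z')$. Moreover $\|z'\|\le\sqrt2$. The Cauchy-Schwarz inequality then yields $\|u(z)\|\le2e(z)$ for all $z\in Z$. As a consequence, the matrix

$$K=\Sigma_\alpha\Gamma-\Gamma\Sigma_\beta=\int(\Sigma_\alpha x-\Gamma y)\,y^\top d\pi$$

has norm at most $2\int e\,d\pi\le3\sqrt\ell$.

Now let $(\xi,\zeta)=z-z'$. A direct computation shows that

$$\big\langle(\Sigma_\alpha^{-1}\xi,\Sigma_\beta^{-1}\zeta),\ u(z)-u(z')\big\rangle=\|\xi\|^2-\|\zeta\|^2+\xi^\top\Sigma_\alpha^{-1}K\Sigma_\beta^{-1}\zeta.$$

Divide by $\|\xi\|+\|\zeta\|$, which is at least $\|\xi\|\|\zeta\|$. We get

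$$\big|\|\xi\|-\|\zeta\|\big|\le2\lambda^{-1}\big(e(z)+e(z')\big)+3\lambda^{-2}\sqrt\ell\le5\lambda^{-2}\big(e(z)+e(z')\big).$$

Since $p\ge1$, the map $a\mapsto a^p$ is $2$-Lipschitz on $[0,1]$. Therefore

$$\Delta(z,z')\le200\,\lambda^{-4}\big(g(z)+g(z')+2\ell\big).$$

This proves (2) with $\omega=200\lambda^{-4}(2+g/\ell)$, whose integral is at most $600\lambda^{-4}$. If $\ell=0$, then $g$ vanishes on $\operatorname{supp}\pi$ and we read $g/\ell$ as $0$. $\square$

*Proof of Proposition 4.4.* Let $G=\int\phi\phi^\top d\pi$, with rank $r'\le r$. Then $g=\phi^\top AGA^\top\phi$. It suffices to list matrices, one of which satisfies $G\preceq\hat G\preceq(1+\eta)G$.

On $\operatorname{supp}\pi$, consider the leverage score $\lambda(z)=\phi(z)^\top G^+\phi(z)$. It satisfies

$$\int\lambda\,d\pi=r',\qquad\phi\phi^\top\preceq\lambda G,\qquad1\le\lambda\le1/\rho.$$

The lower bound on $\lambda$ comes from the constant coordinate of $\phi$, and the upper bound from $\pi(z)\phi(z)\phi(z)^\top\preceq G$. Choose integers $j(z)$ with $\lambda(z)\le4^{j(z)}<4\lambda(z)$, and let $b(z)=2^{-j(z)}\phi(z)$.

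Let $V$ be a matrix of $r'$ columns $b(z_i)$ that span the largest volume. By Cramer's rule, $b(z)=V\theta(z)$ with $\|\theta(z)\|_\infty\le1$. Thus $G=VG_0V^\top$, where the entries of $G_0=\int4^{j}\theta\theta^\top d\pi$ are at most $4r$ in absolute value. Since $bb^\top\preceq G$, we also have $VV^\top\preceq rG$, that is, $G_0\succeq\mathrm{Id}/r$.

Round the entries of $G_0$ symmetrically to multiples of $\eta/(2r^2)$, and add $\frac\eta{2r}\mathrm{Id}$. The result satisfies

$$G_0\preceq\hat G_0\preceq G_0+\tfrac\eta r\,\mathrm{Id}\preceq(1+\eta)G_0.$$

The matrix $\hat G=V\hat G_0V^\top$ is determined by at most $r$ pairs $z_i$, their integers $j(z_i)$, and a matrix on a grid of size $(r/\eta)^{O(r^2)}$. We enumerate all these choices. $\square$

*Proof of Theorem 3.1(a), and of Theorem 3.3 for $p\ge1$.* By Carathéodory's theorem, an optimal coupling $\pi^*$ is a convex combination of at most $NM$ vertices of $\Pi$. The entries of these vertices are multiples of $1/D$.

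Discard the vertices with coefficient below $\eta/(NM)$, and renormalize. The resulting coupling satisfies $\pi\le\pi^*/(1-\eta)$ and $\pi_{\min}\ge\rho$. Since $\Delta\ge0$,

$$\mathcal L(\pi)\le(1-\eta)^{-2}\,\mathrm{GW}(\alpha,\beta).$$

For even $p$, the list of Proposition 4.4 contains an $\eta$-surrogate of $\pi$. In the other cases, Propositions 4.2 and 4.3 provide a surrogate of the form (3). Rounding its weights to the grid leaves an $O(\eta)$-surrogate. The grid has $O(\eta^{-1}\log(kS/\rho))$ values, and $\log(1/\rho)=O(\mathrm B+\log(1/\eta))$. The lists therefore have the sizes stated in Section 5.

Finally, $\Delta$ may be irrational. By (7), it vanishes exactly when $Q(z-z')$ does, and is otherwise at least $2^{-\mathrm{poly}(\mathrm B)}$. We can thus compute it in polynomial time with relative error $\eta$. Using these values in (1) and (3) changes all losses by a factor $1+O(\eta)$, and preserves $O(\eta)$-surrogates.

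By Lemma 4.1, applied with a suitable constant multiple of $\eta$, one candidate yields a coupling of loss at most $(1+O(\eta))\,\mathrm{GW}(\alpha,\beta)$. Taking $\eta$ to be a small constant multiple of $\delta$ completes the proof. $\square$
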